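\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\p}{\partial}
\newcommand{\ip}{\partial^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\K}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\V}{{\cal V}}

\begin{document}

\title{Double Extended Cubic Peakon Equations\\ of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vector Geng--Xue system with $d$ pairs of peakon fields is coupled to a differential operator of order $k$. For all $d\ge1$ and $k\ge0$ the resulting system of $2d+k+1$ equations has a Lax pair, two compatible Hamiltonian operators and infinitely many conserved quantities in involution. Popowicz's double extended cubic peakon equation corresponds to $d=1$, $k=0$. His two-component Novikov equation is a reduction of the case $d=k=1$, and its Lax pair and missing Hamiltonian operator are obtained. A Lax representation and infinitely many conservation laws are also given for the $N=2$ supersymmetric Novikov equation.
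\end{abstract}

\section{Introduction}

The Novikov equation \cite{Nov}
\begin{equation}\label{nov}
m_t=u^2m_x+3uu_xm,\qquad m=u-u_{xx},
\end{equation}
is a cubic relative of the Camassa--Holm equation \cite{CH}. Its matrix Lax pair and bi-Hamiltonian structure are due to Hone and Wang \cite{HW}. Geng and Xue \cite{GX} introduced the two-peakon version
\begin{equation}\label{gx}
m_t=uvm_x+3u_xvm,\qquad n_t=uvn_x+3uv_xn,\qquad n=v-v_{xx},
\end{equation}
which Li and Liu \cite{LL} showed to be bi-Hamiltonian. Li, Li and Chen \cite{LLC} extended this result to vector-valued $u$ and $v$.

Popowicz \cite{Pop} added fields which are not of peakon type. He proposed an $N=2$ supersymmetric Novikov equation, whose bosonic sector is
\begin{equation}\label{two}
\rho_t=u^2\rho_x+uu_x\rho,\qquad m_t=u^2m_x+3uu_xm-\rho(\rho u)_x .
\end{equation}
He found one Hamiltonian operator for (\ref{two}) and left the existence of another open. His main result was the bi-Hamiltonian structure of a ``double extended'' system for four fields $m_1,m_2,\rho_1,\rho_2$, which cannot be reduced to (\ref{two}). He also asked whether this system has a Lax pair.

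In the double extended system $\rho_1,\rho_2$ act on $m_1,m_2$ only through their Wronskian. The variables $m=m_1+im_2$, $n=m_1-im_2$ and $w=i(\rho_1\rho_{2,x}-\rho_2\rho_{1,x})$ satisfy
\begin{equation}\label{three}
\begin{gathered}
m_t=uvm_x+3u_xvm+wu,\qquad n_t=uvn_x+3uv_xn-wv,\\
w_t=uvw_x+2(uv)_xw .
\end{gathered}
\end{equation}
Up to a change of variables this is the three-component system of N.~Li \cite{Li}, who gave its spectral problem and Hamiltonian pair. Less is known about (\ref{two}). Its Cauchy problem has been studied \cite{LY,ZLJQ}, but we know of no Lax pair or Hamiltonian pair for it or for its supersymmetric parent.

Our aim is to place (\ref{nov})--(\ref{three}) and the system of \cite{LLC} in one infinite family and to prove that the whole family is integrable. The family is
\begin{equation}\label{master}
M_t=MY_0\Lambda-\Lambda Y_0M,\qquad M=R+m\ip n,\quad Y_0=u\ip v,\quad \Lambda=1-\p^2,
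\end{equation}
where $u,v$ have $d$ components and $R$ is a differential operator of order $k$ whose coefficients are additional fields. The cases $R=0$ and $(d,k)=(1,0)$ are those of \cite{LLC} and \cite{Pop,Li}. To our knowledge the other cases are new.

We borrow several tools. Operators of the form $R+m\ip n$ and their quadratic bracket come from the constrained KP hierarchy \cite{OS}. We prove the Jacobi identity by combining the decompression method of \cite{Pop} with a factorization of Kupershmidt--Wilson type \cite{KW}. The idea of reducing a Hamiltonian pair along $u=v$ was used for (\ref{nov}) in \cite{LL}.

Section 2 treats the supersymmetric equation, where the form (\ref{master}) is easiest to see. Section 3 contains the general system and its bi-Hamiltonian structure, and Section 4 the results on (\ref{two}). The Jacobi identities are proved in the Appendix.

\section{Supersymmetric Novikov Equation}

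Let $\D_1,\D_2$ be the odd derivatives with $\D_1^2=\D_2^2=0$ and $\{\D_1,\D_2\}=-\p$. Put $\D_3=[\D_1,\D_2]$ and $\Delta=1-\D_3$. The equation of \cite{Pop} for an even superfield $A$ is
\begin{equation}\label{susy}
V_t=V_xA^2+VAA_x+(\D_2V)(\D_1A^2)+(\D_1V)(\D_2A^2),\qquad V=(\Delta A).
\end{equation}
Here $(\D_iA)$ denotes a function, and products without such brackets are compositions of operators. Let $G=\D_3\ip$, the nonlocal operator known from the Lax formulation of the $N=2$, $a=1$ KdV equation \cite{Pop93}.

\medskip\noindent
\emph{For invertible $V$, equation (\ref{susy}) is equivalent to}
\begin{equation}\label{susylax}
{\cal M}_t={\cal M}{\cal Y}\Delta-\Delta{\cal Y}{\cal M},\qquad {\cal M}=VGV,\quad {\cal Y}=AGA,
\end{equation}
\emph{and it has infinitely many linearly independent local conserved quantities.}
\medskip

To prove this, note first that
\[
G^2=1,\qquad \D_1G=-G\D_1=\D_1,\qquad G\D_2=-\D_2G=\D_2 .
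\]
Hence $G$ commutes with the derivation
\[
T=-\D_1A^2\D_2-\D_2A^2\D_1=A^2\p-(\D_1A^2)\D_2-(\D_2A^2)\D_1 .
\]
The Leibniz rule can be written in two ways,
\begin{align*}
\D_3A-A\D_3&=(\D_3A)+2(\D_1A)\D_2-2(\D_2A)\D_1\\
&=-(\D_3A)-2\D_2\circ(\D_1A)+2\D_1\circ(\D_2A).
\end{align*}
Multiplying the first by $GA$ on the right and the second by $AG$ on the left gives
\[
\Delta{\cal Y}=VGA-T-AA_x,\qquad {\cal Y}\Delta=AGV-T+AA_x .
\]
The terms $VGVAGV$ cancel in (\ref{susylax}), and its right-hand side becomes
\[
(T+AA_x){\cal M}-{\cal M}(T-AA_x)=EGV+VGE,\qquad E=(TV)+AA_xV .
\]
The function $E$ is the right-hand side of (\ref{susy}), so (\ref{susy}) implies (\ref{susylax}). The converse follows by comparing the coefficients of $G$.

The operator $L={\cal M}^{-1}\Delta=V^{-1}GV^{-1}\Delta$ therefore satisfies $L_t=[L,{\cal Y}\Delta]$. Let ${\rm Res}$ denote the coefficient of $\D_3\ip$. Its superspace integral is the usual trace on $N=2$ operators, so all the functionals $\int dx\,d\theta_1d\theta_2\,{\rm Res}\,L^j$ are conserved. For constant $V$ we have $L=V^{-2}(G-\p)$, and ${\rm Res}\,L^j=V^{-2j}$ for odd $j\ge1$. The variational derivative at constant $V$ is then $-2jV^{-2j-1}$. Thus the functionals with odd $j$ are linearly independent.

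\section{Double Extended Novikov Equations of Order $k$}

From now on all fields are ordinary functions. Let $u$ and $m=u-u_{xx}$ be rows of length $d$, let $v$ and $n=v-v_{xx}$ be columns, and let
\[
M=R+m\ip n,\qquad R=r_k\p^k+\dots+r_1\p+r_0 .
\]
The subscripts $\pm$ denote the differential and integral parts of an operator, $*$ is the formal adjoint, and $\Tr$ is the integral of the coefficient of $\ip$. We write $E(f)$ for a differential operator $E$ applied to a function $f$. We use the standard rules
\begin{equation}\label{rules}
\begin{gathered}
(Em\ip n)_-=E(m)\ip n,\qquad (m\ip nE)_-=m\ip E^*(n),\\
\ip S_x\ip=S\ip-\ip S .
\end{gathered}
\end{equation}

For differential operators $a,b$, a column $p$ and a row $q$, define the variation $\V(a,b,p,q)=(\delta R,\delta m,\delta n)$ by
\begin{equation}\label{V}
\begin{aligned}
\delta R&=(aM-Mb+Rq\ip n-m\ip pR)_+,\\
\delta m&=a(m)+R(q)+mS,\\
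\delta n&=-b^*(n)-R^*(p)-Sn,\qquad\qquad S_x=nq-pm .
\end{aligned}
\end{equation}
Here $S$ is a $d\times d$ matrix. By (\ref{rules}) the induced variation of $M$ is
\begin{equation}\label{VM}
\delta M=(a-m\ip p)M-M(b-q\ip n).
\end{equation}

For a pair of functions $\eps=(X,f)$ put
\[
a_\eps=X\p+\tfrac32X_x+f,\qquad b_\eps=X\p-\tfrac12X_x+f .
\]
Put also $\iota(w,\sigma)=w+\sigma\p+\frac12\sigma_x$ and $C=\diag\big(\frac12(\p^3-4\p),\,-2\p\big)$. The adjoint of $\iota$ with respect to $\Tr$ sends $Y=\ip y_0+\p^{-2}y_1+\dots$ to $\iota^*Y=(y_0,\,y_1-\frac12y_{0,x})$. Expanding the products gives
\begin{equation}\label{key}
\Lambda b_\eps-a_\eps\Lambda=\iota C\eps,\qquad (\Lambda Y)_+=-a_{\iota^*Y},\qquad (Y\Lambda)_+=-b_{\iota^*Y}.
\end{equation}

For $Y_0=u\ip v$ we have $\eps_0:=\iota^*Y_0=\big(uv,\frac12(u_xv-uv_x)\big)$. The corresponding operators are $a_0=uv\p+2u_xv+uv_x$ and $b_0=uv\p-uv_x$, and
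\begin{equation}\label{Y0}
\Lambda Y_0=m\ip v-a_0,\qquad Y_0\Lambda=u\ip n-b_0 .
\end{equation}
Hence the flow $(R,m,n)_t=\V(a_0,b_0,v,u)$ satisfies (\ref{master}). We can take $S=vu_x-v_xu$, and the flow reads
\begin{equation}\label{sys}
\begin{aligned}
R_t&=a_0R-Rb_0+(Ru\ip n-m\ip vR)_+,\\
m_t&=(uv)m_x+(2u_xv+uv_x)m+(mv)u_x-(mv_x)u+R(u),\\
n_t&=(uv)n_x+(u_xv+2uv_x)n+(un)v_x-(u_xn)v-R^*(v).
\end{aligned}
\end{equation}
The right-hand side of the first line has order at most $k$. So (\ref{sys}) is a closed system of $2d+k+1$ differential equations. For $d=1$ and $R=w$ it is (\ref{three}).

A covector is a triple $\xi=(Y,p,q)$ with $Y=Y_-$. It is paired with a variation by $\Tr(Y\delta R)+\int(\delta m\,p+q\,\delta n)\,dx$. We define two operators,
\begin{equation}\label{L}
\LL\xi=\big((RY\Lambda-\Lambda YR)_+,\ \Lambda(q),\ -\Lambda(p)\big),
\end{equation}
\begin{equation}\label{K}
\begin{gathered}
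\K=\Theta+\gamma\,C^{-1}\gamma^*,\qquad \Theta\xi=\V\big((RY)_+,(YR)_+,p,q\big),\\
\gamma\eps=\V(a_\eps,b_\eps,0,0)=\big(a_\eps R-Rb_\eps,\ a_\eps(m),\ -b_\eps^*(n)\big).
\end{gathered}
\end{equation}
Both depend only on the coefficients $y_0,\dots,y_k$ of $Y$, and both give a $\delta R$ of order at most $k$. For $\LL$ and $\gamma$ this holds because the leading terms cancel. For $\Theta$ it follows from $(RY)_+M-M(YR)_+=M(YM)_--(MY)_-M$.

Nonlocal Hamiltonian operators are understood as matrix pseudodifferential operators, in the sense of \cite{DK}. When one is applied to a particular covector, we specify the primitives involved. The main result is as follows.

\medskip\noindent
\emph{Let $d\ge1$ and $k\ge0$.}
\begin{enumerate}
\item[(i)] \emph{The operators $\LL$ and $\K$ are compatible Hamiltonian operators, and (\ref{sys}) has the form $(R,m,n)_t=\LL\,\delta H_0=\K\,\delta H_1$ with}
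\[
H_0=\int\big[(u_xv)(mv)-(uv)(mv_x)+R(u)v\big]dx,\qquad H_1=\int mv\,dx .
\]
\item[(ii)] \emph{The system (\ref{sys}) has the Lax pair}
\begin{equation}\label{lax}
\begin{gathered}
\phi-\phi_{xx}=\lambda\big(R(\phi)+m\psi\big),\qquad \psi_x=n\phi,\qquad \phi_t=b_0(\phi)-u\psi,\\
\psi_t=(uv)n\phi-(vu_x-v_xu)\psi+(\ip vR)_+(\phi)-\lambda^{-1}(\psi+v_x\phi-v\phi_x).
\end{gathered}
\end{equation}
\item[(iii)] \emph{Let $r_k\ne0$ and $L=\Lambda^{-1}M$. Take $\alpha\neq0$ in $(k-2)^{-1}\mathbb Z$, or in $\mathbb Z$ if $k=2$. The local functionals $I_\alpha=\alpha^{-1}\Tr L^\alpha$ are conserved and are in involution for both operators. Infinitely many of them are linearly independent, and for $k\ne2$ their differential order is unbounded.}
\end{enumerate}

The Jacobi identity for $\K+\lambda\LL$ is proved in the Appendix. We prove the other statements here.

\medskip\noindent\emph{Hamiltonian forms.}
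Integration by parts shows that $\delta H_0/\delta v$ and $-\delta H_0/\delta u$ are the right-hand sides of the second and third lines of (\ref{sys}). These derivatives are $\Lambda(q)$ and $-\Lambda(p)$ in (\ref{L}). Since $\int R(u)v\,dx=\Tr(RY_0)$, we also have $\delta H_0/\delta R=Y_0$. By (\ref{Y0}), $(RY_0\Lambda-\Lambda Y_0R)_+$ is the first line of (\ref{sys}).

For $\K$ we need $\gamma^*$. By (\ref{rules}),
\[
\langle\xi,\gamma\eps\rangle=\Tr\Big(a_\eps\big((RY)_-+m\ip p\big)\Big)-\Tr\Big(b_\eps\big((YR)_-+q\ip n\big)\Big).
\]
Take $\eps=\iota^*Z$ with arbitrary $Z=Z_-$. By (\ref{key}) we may replace $a_\eps$ and $b_\eps$ under the trace by $-\Lambda Z$ and $-Z\Lambda$. This gives
\begin{equation}\label{gstar}
\iota\gamma^*\xi=\big(\Lambda(YR)_--(RY)_-\Lambda+\Lambda q\ip n-m\ip p\Lambda\big)_+ .
\end{equation}
Now $\delta H_1=(0,v,u)$, and (\ref{Y0}) gives
\[
\Lambda u\ip n-m\ip v\Lambda=\Lambda b_0-a_0\Lambda=\iota C\eps_0 .
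\]
Thus $\gamma^*\delta H_1=C\eps_0$, and $\K\,\delta H_1=\V(0,0,v,u)+\gamma\eps_0$ is the flow (\ref{sys}).

\medskip\noindent\emph{Lax pair.}
Put $\chi=\psi+v_x\phi-v\phi_x$ and $e=R(\phi)+m\psi$. The system (\ref{sys}) and the last three equations of (\ref{lax}) give
\begin{gather*}
\Lambda(\phi_t)=a_0(\Lambda(\phi))-m\chi,\qquad e_t=a_0(e)-\lambda^{-1}m\chi,\\
(\psi_t)_x-(n\phi)_t=v\big(e-\lambda^{-1}\Lambda(\phi)\big).
\end{gather*}
So the equation $\Lambda(\phi)=\lambda e$ is preserved in time, and it implies $\psi_{tx}=\psi_{xt}$.

\medskip\noindent\emph{Conserved quantities.}
Equation (\ref{master}) says that $L_t=[L,Y_0\Lambda]$, so each $I_\alpha$ is conserved. Its variation is $\Tr(Z\delta M)$ with $Z=L^{\alpha-1}\Lambda^{-1}$. Its gradient is therefore
\begin{equation}\label{grad}
\xi=\big(Z_-,\ Z_+^*(n),\ Z_+(m)\big).
\end{equation}
For this covector $nq-pm$ is a total derivative, so $S$ is local. In (\ref{L}) and (\ref{gstar}) we may replace $R$ by $M$, because the added terms have order zero and their leading coefficients cancel. Since $MZ\Lambda=\Lambda ZM$, the vector $\LL\xi$ induces
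\begin{equation}\label{hier}
\delta M=(MZ_-\Lambda-\Lambda Z_-M)_++(\Lambda Z_+M-MZ_+\Lambda)_-=\Lambda Z_+M-MZ_+\Lambda .
\end{equation}

Next put $Z'=LZ$, so that $MZ=\Lambda Z'$ and $ZM=Z'\Lambda$. By (\ref{VM}), $\Theta\xi$ induces $\delta M=(\Lambda Z')_+M-M(Z'\Lambda)_+$. By (\ref{gstar}) and (\ref{key}),
\[
\iota\gamma^*\xi=\big(\Lambda(Z'\Lambda)_--(\Lambda Z')_-\Lambda\big)_+=\iota C\iota^*Z'_- .
\]
Adding $\gamma\iota^*Z'_-$ to $\Theta\xi$, we find that $\K\xi$ induces (\ref{hier}) with $Z'$ in place of $Z$. Both flows have the Lax form $\delta L=[Z_+\Lambda,L]$ or $[Z'_+\Lambda,L]$. They preserve every $I_\beta$, which proves involution.

For $k\ne2$, the part of $\delta I_\alpha/\delta n=Z_+(m)$ that is linear in $(m,n)$ has order exactly $(\alpha-1)(k-2)-2$ in $m$, whenever this number is nonnegative. These orders are distinct and unbounded. For $k=2$ the operator $L$ has order zero, and $I_\alpha=(-1)^\alpha\int r_2^{\alpha-1}r_1\,dx$. These functionals are also linearly independent, which completes (iii).

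\section{Two-Component Novikov Equation}

For $d=k=1$ write $R=\iota(w,\sigma)$. Then
\begin{equation}\label{gR}
a_\eps R-Rb_\eps=\iota\big(Xw_x+2X_xw-\sigma f_x,\ (X\sigma)_x\big),
\end{equation}
and (\ref{sys}) becomes
\begin{equation}\label{four}
\begin{aligned}
\sigma_t&=(uv\sigma)_x,\\
w_t&=uvw_x+2(uv)_xw+\tfrac12\sigma(un-mv),\\
m_t&=uvm_x+3u_xvm+wu+\sigma u_x+\tfrac12\sigma_xu,\\
n_t&=uvn_x+3uv_xn-wv+\sigma v_x+\tfrac12\sigma_xv .
\end{aligned}
\end{equation}
Setting $\sigma=0$ gives (\ref{three}). Setting $u=v$, $w=0$, $\sigma=-\rho^2$ gives (\ref{two}), with $M=m\ip m-\rho\p\rho$. So the two bosonic systems of \cite{Pop} come from one bi-Hamiltonian system.

In particular (\ref{lax}) reduces to a Lax pair for (\ref{two}):
\begin{equation}\label{lax2}
\begin{aligned}
\phi_{xx}&=\phi+\lambda\big(\rho(\rho\phi)_x-m\psi\big),&\psi_x&=m\phi,\\
\phi_t&=u^2\phi_x-uu_x\phi-u\psi,&\psi_t&=(u^2m-u\rho^2)\phi-\lambda^{-1}(\psi+u_x\phi-u\phi_x).
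\end{aligned}
\end{equation}
Assume from now on that $\rho\ne0$. The functionals $I_{-j}$ with odd $j\ge1$ remain linearly independent after the reduction. Indeed, by (\ref{grad}) their gradients with respect to $m$ are $Z_+(m)+Z_+^*(m)$. Here $Z_+$ has the even order $j-1$, so the leading terms add. The first of these functionals is
\[
I_{-1}=\int\frac{\rho^2+\rho_x^2-m^2}{\rho^4}\,dx .
\]

The Hamiltonian operator for $(\rho,m)$ which results from the Dirac reduction in \cite{Pop} is
\[
\hat\K=\begin{pmatrix}0&0\\0&-\rho\p\rho\end{pmatrix}
-\begin{pmatrix}\rho\p+2\rho_x\\3m\p+2m_x\end{pmatrix}(\p^3-4\p)^{-1}
\begin{pmatrix}\rho\p-\rho_x&\ 3m\p+m_x\end{pmatrix},
\]
with Hamiltonian $\hat H_1=\frac12\int(mu-\rho^2)dx$. The missing structure is the following.

\medskip\noindent
\emph{The operator}
\begin{equation}\label{Lhat}
\hat\LL=\begin{pmatrix}-m/\rho\\ \Lambda\end{pmatrix}\big(4m\ip m-\rho\p\rho\big)^{-1}
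\begin{pmatrix}-m/\rho&\ \Lambda\end{pmatrix}
-\begin{pmatrix}\rho^{-1}\p\rho^{-1}&0\\0&0\end{pmatrix}
\end{equation}
\emph{is Hamiltonian and compatible with $\hat\K$. Equation (\ref{two}) has the form $(\rho,m)_t=\hat\LL\,\delta\hat H_0=\hat\K\,\delta\hat H_1$, where}
\[
\hat H_0=\frac12\int\big(u^4m^2-u^3m\rho^2-F\Lambda^{-1}F\big)dx,\qquad F=u^2m_x+3uu_xm-\rho(\rho u)_x .
\]

The first sentence is proved in the Appendix. For the second, block inversion gives $\hat\LL=\diag(1,\Lambda)\,\Omega^{-1}\diag(1,\Lambda)$ with
\begin{equation}\label{Omega}
\Omega=\begin{pmatrix}-\rho\ip\rho&-\rho\ip m\\-m\ip\rho&\ 3m\ip m-\rho\p\rho\end{pmatrix}.
\end{equation}
We must therefore show that $\Omega(\rho_t,u_t)^T$ is the gradient of $\hat H_0$ with respect to $(\rho,u)$. Put
\[
z=u_t=\Lambda^{-1}F,\qquad h=u^3m-\tfrac12u^2\rho^2,\qquad \omega=uz_x-u_xz .
\]
Then $uF=h_x$, $mz=(\omega+h)_x$ and $\rho\rho_t=(\frac12u^2\rho^2)_x$. With these primitives,
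\begin{equation}\label{Oflow}
\Omega\begin{pmatrix}\rho_t\\u_t\end{pmatrix}
=\begin{pmatrix}-\rho(\omega+u^3m)\\ 3m(\omega+h)-\frac12u^2m\rho^2-\rho(\rho z)_x\end{pmatrix}.
\end{equation}
The variation of $-\frac12\int F\Lambda^{-1}F\,dx$ equals the variation, at fixed $z$, of $-\int zF\,dx=\int(um-\frac12\rho^2)\omega\,dx$. Hence the nonlocal and the local parts of $\hat H_0$ have the gradients
\[
\begin{pmatrix}-\rho\omega\\ m\omega+\Lambda(u\omega)+2umz_x+(um)_xz-\rho(\rho z)_x\end{pmatrix},\qquad
\begin{pmatrix}-\rho u^3m\\ 2mh-\frac12u^2m\rho^2+\Lambda(uh)\end{pmatrix}.
\]
Since $\Lambda(u\omega+uh)=m(\omega+h)-2u_xmz-u(mz)_x$, their sum is (\ref{Oflow}).

If we put $\rho=0$ in the lower right entry of (\ref{Lhat}), we get $\frac14\Lambda m^{-1}\p m^{-1}\Lambda$. Up to a factor this is the operator of Hone and Wang \cite{HW}.

\section{Conclusion}

The double extended cubic peakon equation corresponds to the lowest member of the family (\ref{sys}), in which both the number of peakon fields and the number of additional fields are arbitrary. Every member has a Lax pair and is bi-Hamiltonian. The member $d=k=1$ provides a Lax pair, infinitely many conservation laws and a compatible Hamiltonian pair for the two-component Novikov equation. The $N=2$ supersymmetric equation has a Lax representation of the same form.

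Two questions remain open. We have not constructed a Hamiltonian pair for the full supersymmetric equation. Also, for $k=2$ the local integrals $I_\alpha$ involve only $r_1$ and $r_2$, so the remaining spectral invariants of (\ref{lax}) need a separate study in that case.

\section{Appendix}

We use three known results.
\begin{enumerate}
\item[(A)] The Adler map $Z\mapsto(PZ)_+P-P(ZP)_+$ is Hamiltonian on differential operators $P$ of order $k$ \cite{Ad,Di}. It is usually stated for monic $P$. The general case follows on writing $P=r\tilde P$ with $\tilde P$ monic, since $r$ is central.
\item[(B)] If the block of a Hamiltonian operator belonging to some of the fields $\eta$ is invertible, then its Schur complement at $\eta=0$ is Hamiltonian. This is Dirac reduction \cite{DKV}.
\item[(C)] If ${\cal P},{\cal Q}$ are compatible rational Hamiltonian operators and ${\cal Q}$ is invertible, then the operators $({\cal P}{\cal Q}^{-1})^j{\cal Q}$, $j\ge0$, are Hamiltonian and mutually compatible \cite[Section 5]{DK}.
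\end{enumerate}

\noindent\emph{Step 1. Decompression.}
Consider the fields $(P,\mu,n)$, where $P$ is a differential operator of order $k$ and $\mu$ is a row. By (A) the local operator
\[
\Pi(Z,p_0,q_0)=\big((PZ)_+P-P(ZP)_+,\ q_0,\ -p_0\big)
\]
is Hamiltonian. Let $\mathfrak g$ be the semidirect product of the vector fields $X\p$ with the scalar currents $f$ and the $d\times d$ matrix currents $S_0$. It acts by
\[
\Gamma(\eps,S_0)=\big(a_\eps P-Pb_\eps,\ \ b_\eps(\mu)+\mu S_0,\ \ -b_\eps^*(n)-S_0n\big).
\]
This action preserves $\Pi$. For $(\mu,n)$ the reason is that $n$ transforms dually to $\mu$. For $P$, a covector transforms by $\delta Z=b_\eps Z-Za_\eps$, so that $\delta(PZ)=[a_\eps,PZ]$ and $\delta(ZP)=[b_\eps,ZP]$. Invariance follows because the commutator with a first-order differential operator commutes with the projection $(\cdot)_+$.

The operator $\tilde C=\diag(C,-\p)$, with the trace form on matrices, is a 2-cocycle of $\mathfrak g$. It is a combination of the Gelfand--Fuchs cocycle, a coboundary and the usual current cocycles, which are invariant under vector fields. Add new fields $\eta\in\mathfrak g^*$ with Lie--Poisson operator $B(\eta)$, its sign being fixed by the action. Then
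\[
{\cal J}=\begin{pmatrix}\Pi&\Gamma\\-\Gamma^*&\ \tilde C+B(\eta)\end{pmatrix}
\]
is Hamiltonian. To see this, sort the Jacobi identities by the number of arguments $\eta$. With none, the identity is that for $\Pi$. With one, it is the invariance of $\Pi$. With two, it says that $\Gamma$ is an action. With three, it is the Jacobi identity of $\mathfrak g$ together with the cocycle condition.

The operator $\tilde C+B(\eta)$ is invertible. Its current block has order one, the Schur complement of that block has order three, and both have constant invertible leading coefficients. By (B), $\Pi+\Gamma\tilde C^{-1}\Gamma^*$ is Hamiltonian.

\medskip\noindent\emph{Step 2. Factorization.}
Put $M_0=1+\mu\ip n$ and $M=PM_0$, that is,
\begin{equation}\label{miura}
R=(PM_0)_+,\qquad m=P(\mu).
\end{equation}
We show that this substitution carries $\Pi+\Gamma\tilde C^{-1}\Gamma^*$ to $\K$.

Under $\Gamma(\eps,0)$ we have $\delta M_0=[b_\eps,M_0]$, hence $\delta M=a_\eps M-Mb_\eps$, and also $\delta m=a_\eps(m)$. So $\Gamma(\eps,0)$ goes to $\gamma\eps$, and the term containing $C^{-1}$ goes to $\gamma C^{-1}\gamma^*$. The rest of the operator is
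\begin{equation}\label{rest}
\delta P=(PZ)_+P-P(ZP)_+,\qquad \delta\mu=q_0+\mu S_0,\qquad \delta n=-p_0-S_0n,
\end{equation}
where $S_0=\ip(nq_0-p_0\mu)$. We must check that it goes to $\Theta$.

With $E=(YP)_+$, the pull-back of a covector $(Y,p,q)$ is
\[
Z=M_0Y+\mu\ip p,\qquad p_0=E^*(n)+P^*(p),\qquad q_0=E(\mu)+q .
\]
The rules (\ref{rules}) give
\begin{align*}
(PZ)_+&=(RY)_+-m\ip p+P\mu\ip p,\\
(ZP)_++\mu\ip p_0&=M_0E+\mu\ip pP,\\
q_0\ip n&=EM_0-(YR)_++q\ip n .
\end{align*}
From (\ref{rest}) we have $\delta M_0=M_0q_0\ip n-\mu\ip p_0M_0$. Therefore
\begin{align*}
\delta M&=(PZ)_+M-P\big((ZP)_++\mu\ip p_0\big)M_0+Mq_0\ip n\\
&=\big((RY)_+-m\ip p\big)M-M\big((YR)_+-q\ip n\big),
\end{align*}
which is the variation of $M$ induced by $\Theta\xi$.

Next we compare $\delta n$. For a differential operator $Q$ put $Q_j=(Q\mu_j\ip)_+$. For a column $g$ let $[Q;g]$ be the matrix with entries $[Q;g]_{ij}=Q_j^*(g_i)$. Taking adjoints in $Q\mu_j=Q(\mu_j)+Q_j\p$ and in $(QM_0)_+=Q+\sum_jQ_jn_j$ gives
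\[
gQ(\mu)-Q^*(g)\mu=[Q;g]_x,\qquad (QM_0)_+^*(g)=Q^*(g)+[Q;g]\,n .
\]
The first identity shows that $S_0=S+[E;n]+[P;p]$. Since $(EM_0)_+=(YR)_+$, the second gives
\[
-p_0-S_0n=-(YR)_+^*(n)-R^*(p)-Sn,
\]
as required. Finally $\delta M$ and $\delta n$ determine $\delta R$ and $\delta m$, because the Wronskian of $n_1,\dots,n_d$ is not identically zero.

No nonzero differential polynomial in $(R,m,n)$ vanishes under (\ref{miura}). Indeed, to lowest degree in $(\mu,n)$ the substitution is $R=P$, $m=P(\mu)$, and $P(\mu)$ can have any prescribed jet when the leading coefficient of $P$ is nonzero. So the Jacobi identity for $\K$ follows from Step 1.

\medskip\noindent\emph{Step 3. Compatibility of $\K$ and $\LL$.}
Let $k\ge2$ and translate $R$ to $R+\lambda\Lambda$. We regard the values of $\iota$ as variations of $R$. By (\ref{key}),
\[
\gamma\mapsto\gamma-\lambda\iota C,\qquad \Theta\mapsto\Theta+\lambda(\Theta_1-\gamma\iota^*)+\lambda^2\iota C\iota^*,
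\]
where
\[
\Theta_1\xi=\big((RY)_+\Lambda-\Lambda(YR)_++(\Lambda q\ip n-m\ip p\Lambda)_+,\ \Lambda(q),\ -\Lambda(p)\big).
\]
Since $C^*=-C$, the term $\gamma C^{-1}\gamma^*$ changes by $\lambda(\gamma\iota^*-\iota\gamma^*)-\lambda^2\iota C\iota^*$. Hence $\K$ goes to $\K+\lambda(\Theta_1-\iota\gamma^*)$, and by (\ref{gstar}) this is $\K+\lambda\LL$. A translation preserves the Jacobi identity. So $\K+\lambda\LL$ is Hamiltonian for every $\lambda$, and therefore so is $\LL$.

For $k=0,1$ we restrict the pencil from order two. As noted after (\ref{K}), both operators are tangent to the subspace on which $R$ has order at most $k$. This subspace is thus a Poisson subspace for the whole pencil.

\medskip\noindent\emph{Step 4. Compatibility of $\hat\K$ and $\hat\LL$.}
Let $d=k=1$ and $\sigma\ne0$, and write $\iota^*Y=(y,\tilde y)$. From (\ref{L}) and (\ref{gR}), $\LL\xi$ has the components
\[
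\delta w=2wy_x+w_xy+\sigma\tilde y_x,\quad \delta\sigma=(\sigma y)_x,\quad \delta m=\Lambda(q),\quad\delta n=-\Lambda(p),
\]
so $\LL$ is invertible. Also
\[
\gamma^*\xi=\Big(-2wy_x-w_xy-\sigma\tilde y_x-\tfrac12(m_xp+3mp_x+n_xq+3nq_x),\ \ (\sigma y)_x+mp-nq\Big).
\]

The involution $\tau:M\mapsto-M^*$ sends $(w,\sigma,m,n)$ to $(-w,\sigma,n,m)$ and $(Y,p,q)$ to $(Y^*,q,p)$. Taking adjoints in (\ref{L}) and (\ref{K}), and using $a_{(X,-f)}=-b_{(X,f)}^*$, we see that $\tau$ preserves $\K$ and changes the sign of $\LL$. By (C), $\K$ and $\K\LL^{-1}\K\LL^{-1}\K$ are compatible, and both are $\tau$-invariant.

On the fixed set $w=0$, $m=n$, an invariant operator splits into an even and an odd block. If the operator is Hamiltonian, so is its even block. This is the usual reduction by a Poisson involution: the invariant differential polynomials are closed under the bracket, and those of degree at least two in the odd variables form a Poisson ideal among them. We now compute the blocks of $\K$ on the fixed set, where $R=-\rho\p\rho$.

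An even covector has $y=0$ and $p=q$. In the variables $(\rho,m)$ its components are $(-2\rho\tilde y,2p)$. For such a covector $(RY)_+=(YR)_+=0$ and $S=0$, so $\Theta$ gives only $\delta m=\delta n=R(p)$. Adding $\gamma C^{-1}\gamma^*$ shows that the even block of $\K$ is $\frac12\hat\K$.

An odd covector has $\tilde y=0$ and $p=-q$. Then $(RY)_+=(YR)_+=\sigma y$, $S=2\ip(mq)$ and $C^{-1}\gamma^*\xi=\big(0,\ip(mq)-\frac12\sigma y\big)$. So $\K\xi$ is the odd vector
\begin{equation}\label{odd}
\delta w=\sigma mq-\tfrac12\sigma(\sigma y)_x,\qquad \delta m=-\delta n=\tfrac12\sigma ym+3m\ip(mq)+R(q).
\end{equation}

We can now apply $\LL^{-1}\K\LL^{-1}$ to an even vector $(\delta\sigma,\delta u)$. The first factor $\LL^{-1}$ gives the odd covector with $\sigma y=\ip\delta\sigma$ and $q=\delta u$. Then $\K$ gives (\ref{odd}). The second factor $\LL^{-1}$ gives the even covector with $\tilde y=\ip(\delta w/\sigma)$ and $p=q=\Lambda^{-1}\delta m$. In the variables $(\sigma,u)$ its components are
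\[
\Big(\ip\big(m\,\delta u-\tfrac12\delta\sigma\big),\ \ m\ip\delta\sigma+6m\ip(m\,\delta u)+2R(\delta u)\Big).
\]
After the change $\sigma=-\rho^2$ this is $2\Omega(\delta\rho,\delta u)^T$, with $\Omega$ as in (\ref{Omega}). So in the variables $(\rho,m)$ the even block of $\LL^{-1}\K\LL^{-1}$ is $2\hat\LL^{-1}$.

It follows that $\hat\K$ and ${\cal Q}=\hat\K\hat\LL^{-1}\hat\K$ are compatible Hamiltonian operators. The operator $\hat\K$ is invertible, because its upper left entry is invertible and has Schur complement $-\rho\p\rho$. Applying (C) once more, we conclude that $\hat\K{\cal Q}^{-1}\hat\K=\hat\LL$ is Hamiltonian and compatible with $\hat\K$.

\end{document}
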